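\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\bar\lambda}
\newcommand{\ep}{\varepsilon}

\title{Absorbed individuals in branching Brownian motion:\\ a short real-variable proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\noindent\textbf{Summary.} Let $Z_x$ count the individuals of a supercritical branching Brownian motion that are absorbed at a barrier $x>0$, when the drift towards the barrier is strong enough to force extinction. P.~Maillard found the asymptotics of $P(Z_x=n)$ by means of complex differential equations and singularity analysis, for offspring laws with exponential moments. We give a short proof which stays on the real line. The tails come from differentiating one first-order equation and using the signs of its terms. The point probabilities then come from a convolution identity. The proof needs only $E[L(\log^+L)^2]<\infty$ at the critical drift and $E[L^d]<\infty$ above it, where $L$ is the number of offspring and $d$ is the tail exponent.
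\end{quote}

\section{Introduction}

Consider a population on the real line which descends from one individual placed at $0$. Individuals move as independent Brownian motions with drift $c$. Each of them is replaced at rate $1$, at its current position, by a number of children distributed as $L$. We suppose that $P(L=1)=0$ and $m=E[L]-1\in(0,\infty)$, and we write $f(s)=E[s^L]$. An individual reaching the point $x>0$ is removed, and $Z_x$ is the total number of individuals removed in this way. Throughout the paper,
\[c\ge c_0=\sqrt{2m},\]
which is the regime of almost sure extinction identified by Kesten \cite{Kes}.

Interest in $Z_x$ stems from a question of Aldous \cite{Ald} on the total progeny of a killed branching random walk. After work of Addario-Berry and Broutin \cite{AB} and of A\"id\'ekon \cite{Aid}, the tail of that progeny was determined by A\"id\'ekon, Hu and Zindy \cite{AHZ} with spinal decompositions. Profeta \cite{Pro} has obtained two-sided tail bounds for branching L\'evy processes. In the Brownian case, Maillard \cite{Mai} went beyond tails and found equivalents for the probabilities $P(Z_x=n)$ themselves. His is the only proof of this result that we know of; the later papers \cite{BBHM,Cor} concern the range $c<c_0$. Our purpose is to give a simpler one.

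Neveu \cite{Nev} observed that $(Z_x)_{x\ge0}$ is a Galton--Watson process in continuous time. Its jump rates and their tails are
\[q_n=\lim_{x\downarrow0}\frac{P(Z_x=n)}{x}\quad(n\ne1),\qquad w_n=\sum_{j>n}q_j\quad(n\ge1).\]
Put $\lambda=c-\sqrt{c^2-c_0^2}$, $\lb=c+\sqrt{c^2-c_0^2}$ and $d=\lb/\lambda\ge1$, so that
\[\lambda+\lb=(d+1)\lambda=2c\quad\text{and}\quad\lambda\lb=2m.\]
The dependence on the barrier will be expressed through
\[
\kappa(x)=\int_0^x\e^{\lambda(x-y)+\lb y}\,\dd y=
\begin{cases}
x\e^{c_0x}&\text{if }c=c_0,\\
(\e^{\lb x}-\e^{\lambda x})/(\lb-\lambda)&\text{if }c>c_0.
\end{cases}
\]
Our moment hypothesis is
\begin{equation}\tag{H}\label{H}
E[L(\log^+L)^2]<\infty\ \text{ if }c=c_0,\qquad E[L^d]<\infty\ \text{ if }c>c_0.
\end{equation}

\begin{theorem}\label{th_tail}
Under \eqref{H}, as $n\to\infty$,
\[w_n\sim\frac{c_0}{n(\log n)^2}\ \text{ if }c=c_0,\qquad w_n\sim\frac{K_0}{n^d}\ \text{ if }c>c_0,\]
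where $K_0=K_0(c,f)\in(0,\infty)$. In both cases, $P(Z_x>n)\sim\kappa(x)w_n$ for every $x>0$.
\end{theorem}

The main result is the local form of this statement. Let $\delta\ge1$ be the integer such that the possible values of $L-1$ generate the group $\delta\Z$.

\begin{theorem}\label{th_density}
Suppose that \eqref{H} holds and fix $x>0$. Then $q_n=P(Z_x=n)=0$ unless $n\in1+\delta\Z$, and the following holds as $n\to\infty$.
\begin{itemize}[label=$-$]
\item If $c=c_0$, then
\[q_{\delta n+1}\sim\frac{c_0}{\delta n^2(\log n)^2}\quad\text{and}\quad P(Z_x=\delta n+1)\sim\frac{c_0x\e^{c_0x}}{\delta n^2(\log n)^2}.\]
\item If $c>c_0$, then with $K=d\,\delta^{-d}K_0>0$,
\[q_{\delta n+1}\sim\frac{K}{n^{d+1}}\quad\text{and}\quad P(Z_x=\delta n+1)\sim\frac{\e^{\lb x}-\e^{\lambda x}}{\lb-\lambda}\,\frac{K}{n^{d+1}}.\]
\end{itemize}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{Mai}. There, Theorem \ref{th_density} is proved when $L$ has exponential moments. The case $c=c_0$ of Theorem \ref{th_tail} is proved when $E[L(\log^+L)^{2+\ep}]<\infty$ for some $\ep>0$, with a remark that \cite{YR} allows $\ep=0$.
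\end{remark}

\begin{remark}
Like Maillard, we start from his equation $aa'=2ca+2(s-f)$ for the infinitesimal generating function $a$ of $(Z_x)$. He reduces it to a Briot--Bouquet equation, uses the classification of the singular solutions, continues the generating functions beyond the unit disk and applies singularity analysis. He also needs a spine computation with two barriers to show that $K\ne0$, and asymptotics of travelling waves for the critical tail. None of this is used below. In particular, $K$ is positive because it is proportional to the limit of a positive increasing function, and integer values of $d$ need no separate treatment. Apart from textbook properties of Brownian motion and branching processes, the only result we quote without proof is Karamata's Tauberian theorem.
\end{remark}

\begin{remark}
Several ideas are borrowed. Sections \ref{sec_prob} and \ref{sec_FKPP} consist essentially of known material \cite{Nev,Mai}. Maillard applies a Tauberian theorem to $a''$ when $c=c_0$. In \cite[Section 5]{Mai} he considers doing the same with the derivative of order $\lfloor d\rfloor+1$ when $c>c_0$, but sets this aside because the available estimates on travelling waves are too weak. Proposition \ref{prop_a} supplies the missing estimate. Proposition \ref{prop_division} belongs to a family of results on functions of power series, see Chover, Ney and Wainger \cite{CNW} and Embrechts and Omey \cite{EO}. We prove it directly, with the compactness method that Erd\H{o}s, Feller and Pollard \cite{EFP} used for the renewal theorem. Dividing a generating function by its linear factors, as we do in that proof, is a device used systematically by Sagitov \cite{Sag}.
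\end{remark}

Section \ref{sec_prob} collects the probabilistic input and Section \ref{sec_FKPP} derives the equation for $a$. Theorem \ref{th_tail} is proved in Section \ref{sec_tail}. Section \ref{sec_prelim} shows how to pass from tails to single coefficients, and Section \ref{sec_density} deduces Theorem \ref{th_density}. Two classical arguments are recalled in the appendix.

\section{First probabilistic results}\label{sec_prob}

\begin{lemma}\label{lem_mean}
For every $x>0$, we have $E[Z_x]=\e^{\lambda x}$, and $Z_x\in1+\delta\Z$ almost surely.
\end{lemma}

\begin{proof}
Let $T_x$ be the hitting time of $x$ by a Brownian motion with drift $c$. Without the barrier, the mean population at time $t$ is $\e^{mt}$, and the motion is independent of the genealogy. Conditioning on the genealogy therefore gives $E[Z_x]=E[\e^{mT_x}]$. The density of $T_x$ is $x(2\pi t^3)^{-1/2}\e^{-(x-ct)^2/(2t)}$. Multiplying it by $\e^{mt}$ yields $\e^{\lambda x}$ times the corresponding density for the drift $c-\lambda\ge0$. Hence $E[\e^{mT_x}]=\e^{\lambda x}$.

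With the barrier, the mean population at time $t$ is $\e^{mt}P(T_x>t)\le E[\e^{mT_x};T_x>t]$, which tends to $0$. So the process dies out after finitely many branchings. Each of them changes the number of individuals, living or absorbed, by a multiple of $\delta$.
\end{proof}

Write $F_x(s)=E[s^{Z_x}]$, with $Z_0=1$. Primes on generating functions denote derivatives in $s$. The branching property at first passage \cite{Cha} gives $F_{x+y}=F_x\circ F_y$, and $P(Z_x=1)\ge E[\e^{-T_x}]\to1$ as $x\downarrow0$. Thus $(Z_x)$ is a continuous-time Galton--Watson process with finite mean, and the basic theory of such processes applies (\cite[Chapter III]{AN}, \cite[Chapter V]{Har}).

\begin{fact}\label{fact_GW}
The rates $q_n$, $n\ne1$, exist and have a finite sum $\alpha$. Set $q_1=-\alpha$ and $a(s)=\sum_{n\ge0}q_ns^n$. Then $E[Z_x]=\e^{a'(1)x}$, and Kolmogorov's equations hold:
\begin{equation}\label{eq_Kolmogorov}
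\partial_xF_x(s)=a(F_x(s))=a(s)F_x'(s),\qquad x\ge0,\ 0\le s<1.
\end{equation}
\end{fact}

In our case $a(0)\ge0$, $a(1)=0$ and $a'(1)=\lambda>0$. Since $a$ is convex, there is $\theta\in[0,1)$ such that
\begin{equation}\label{eq_sign}
a(\theta)=0,\qquad a<0\ \text{ on }(\theta,1),\qquad |a(s)|\sim\lambda(1-s)\ \text{ as }s\uparrow1.
\end{equation}

\section{The FKPP equation and its first-order form}\label{sec_FKPP}

\begin{proposition}\label{prop_ODE}
For $0<s<1$,
\begin{equation}\label{eq_a}
a(s)a'(s)=2c\,a(s)+2(s-f(s)).
\end{equation}
\end{proposition}

\begin{proof}
Decomposing at the first branching shows that $u(x)=F_x(s)$ solves the Fisher--Kolmogorov--Petrovskii--Piskounov (FKPP) equation $\frac12u''-cu'=u-f(u)$ on $(0,\infty)$; see Appendix \ref{app_renewal}. By \eqref{eq_Kolmogorov}, $u'=a(u)$ and so $u''=a'(u)a(u)$. Substitute and let $x\downarrow0$.
\end{proof}

\begin{corollary}\label{cor_support}
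Infinitely many $q_n$ are positive, and $\{n-1:q_n>0\}$ generates the group $\delta\Z$.
\end{corollary}

\begin{proof}
Suppose that $a$ is a polynomial. It has two zeros, so its degree $D$ is at least $2$. The coefficient of $s^{2D-1}$ is then $Dq_D^2>0$ on the left of \eqref{eq_a} and $-2P(L=2D-1)\le0$ on the right, a contradiction.

By Lemma \ref{lem_mean}, the group in question is $\delta'\Z$ for a multiple $\delta'$ of $\delta$. All exponents occurring in $a$ and in $aa'$ lie in $1+\delta'\Z$. By \eqref{eq_a} the same is true of $f$, so $\delta'=\delta$.
\end{proof}

In particular, $w_n>0$ for all $n\ge1$, and $a^{(j)}>0$ on $(0,1)$ for all $j\ge2$.

\section{Proof of Theorem \ref{th_tail}}\label{sec_tail}

From now on we assume \eqref{H} and set
\[k=\lfloor d\rfloor+1\ge2.\]
In this section $s\in(\theta,1)$, and asymptotic statements in $s$ refer to $s\uparrow1$. We call a function \emph{tame} if it is $O((1-s)^{-\ep})$ for every $\ep>0$. Sums and products of tame functions are tame.

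\subsection{The derivatives of $a$}

\begin{proposition}\label{prop_a}
The functions $a',\dots,a^{(k-1)}$ are tame, and
\begin{equation}\label{eq_ak}
a^{(k)}(s)\sim(1-s)^{d-k}\,\ell\Big(\frac1{1-s}\Big),
\end{equation}
where $\ell(t)=c_0/(\log t)^2$ if $c=c_0$, and $\ell$ is a positive constant if $c>c_0$.
\end{proposition}

\begin{proof}
The function $a'$ is bounded, hence tame. Put $v=\lambda-a'>0$ and $g=2(f'(1)-f')$, and note that
\begin{equation}\label{eq_g}
0\le g(s)\le2E\big[L\min(1,L(1-s))\big].
\end{equation}
Differentiating \eqref{eq_a} gives $-aa''=(a')^2-2ca'+2m-g$, that is,
\begin{equation}\label{eq_v}
|a|\,a''=v\,(v+\lb-\lambda)-g.
\end{equation}

\emph{The case $c=c_0$.} Here $k=2$ and $\lambda=\lb=c_0$. For $0<t<1$, the quantity $(\log t)^2\min(1,Lt)$ is at most $4(\log L)^2$ if $L\ge t^{-1/2}$. Otherwise it is at most $\sqrt t(\log t)^2$, which is bounded. So \eqref{eq_g}, \eqref{H} and dominated convergence give $g(s)=o\big((\log(1-s))^{-2}\big)$. Since $v'=-a''$, equation \eqref{eq_v} reads
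\[\Big(\frac1v\Big)'=\frac{1-g/v^2}{|a|}.\]
The right-hand side is at most $1/|a|$, so $1/v=O(\log\frac1{1-s})$ by \eqref{eq_sign}. Therefore $g/v^2\to0$, and the same equation gives $(1/v)'\sim1/(c_0(1-s))$. Integrating, we get $v\sim c_0/\log\frac1{1-s}$. Now \eqref{eq_ak} follows from $a''=v^2(1/v)'$.

\emph{The case $c>c_0$.} Differentiate \eqref{eq_a} $j\ge2$ times. As $2c=(d+1)\lambda$, Leibniz's rule gives
\begin{equation}\label{eq_j}
|a|\,a^{(j+1)}=\big((j+1)a'-(d+1)\lambda\big)a^{(j)}+R_j,
\end{equation}
where
\[R_j=2f^{(j)}+\sum_{i=2}^{j-1}\binom ji a^{(i)}a^{(j+1-i)}\ge0.\]

First let $2\le j\le d$, and suppose that $a',\dots,a^{(j-1)}$ are tame. Then $R_j$ is tame, since $f^{(j)}$ is bounded by \eqref{H}. The coefficient of $a^{(j)}$ in \eqref{eq_j} is negative, because $a'<\lambda$. Hence $0\le a^{(j+1)}\le R_j/|a|$, and integration shows that $a^{(j)}$ is tame. By induction, this proves the first assertion.

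Now let $j=k$. The coefficient of $a^{(k)}$ in \eqref{eq_j} equals $(k-d)a'-(d+1)v$. Fixing $s_0\in(\theta,1)$, we can thus rewrite the equation as
\begin{equation}\label{eq_mu}
(\mu\,a^{(k)})'=\frac{\mu R_k}{|a|},\qquad\text{where }\ \mu(s)=|a(s)|^{k-d}\exp\Big((d+1)\int_{s_0}^s\frac{v(r)}{|a(r)|}\,\dd r\Big).
\end{equation}
By \eqref{eq_v}, we have $(\lb-\lambda)v/|a|\le a''+g/|a|$. Both terms on the right are integrable on $(s_0,1)$: the first because $a'(1)<\infty$, the second because \eqref{eq_g} gives $g(s)\le2E[L^{1+\ep}](1-s)^\ep$ with $\ep=\min(1,d-1)$. Consequently $\mu(s)\sim C(1-s)^{k-d}$ for some $C\in(0,\infty)$.

By \eqref{eq_mu}, the positive function $\mu a^{(k)}$ is non-decreasing, so it has a limit in $(0,\infty]$. This limit is finite if $(1-s)^{k-d-1}R_k(s)$ is integrable near $1$. That is the case, because $k>d$, the function $R_k-2f^{(k)}$ is tame, and
\[\int_0^1(1-s)^{k-d-1}f^{(k)}(s)\,\dd s=\Gamma(k-d)\sum_{n\ge k}P(L=n)\frac{n!}{\Gamma(n+1-d)}<\infty\]
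by \eqref{H}, the last fraction being equivalent to $n^d$. This proves \eqref{eq_ak}.
\end{proof}

\subsection{The derivatives of $F_x$}

\begin{proposition}\label{prop_F}
For every $x>0$,
\[F_x^{(k)}\sim\kappa(x)\,a^{(k)}\quad\text{and}\quad(a\circ F_x)^{(k)}\sim\big(\lambda\kappa(x)+\e^{\lb x}\big)\,a^{(k)}.\]
\end{proposition}

\begin{proof}
By \eqref{eq_Kolmogorov}, $F_y(s)$ is the flow of the smooth vector field $a$ on $(\theta,1)$, so it is smooth in $(y,s)$. All estimates below are uniform in $y,z\in[0,x]$. By convexity of $F_y$ and Dini's theorem,
\begin{equation}\label{eq_Dini}
F_y'(s)\to\e^{\lambda y}\quad\text{and}\quad\frac{1-F_y(s)}{1-s}\to\e^{\lambda y}.
\end{equation}
For $j\ge2$, the chain rule gives
\begin{equation}\label{eq_chain}
\partial_yF_y^{(j)}=(a\circ F_y)^{(j)}=a'(F_y)F_y^{(j)}+S_{j,y},\qquad S_{j,y}=a^{(j)}(F_y)(F_y')^j+Q_{j,y},
\end{equation}
where $Q_{j,y}$ is a fixed polynomial in the functions $a^{(i)}(F_y)$ and $F_y^{(i)}$, $1\le i<j$. Since $F_0^{(j)}=0$, solving this linear equation yields
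\begin{equation}\label{eq_Duhamel}
F_z^{(j)}=\int_0^z\exp\Big(\int_y^za'(F_r)\,\dd r\Big)S_{j,y}\,\dd y.
\end{equation}
The exponential factor tends to $\e^{\lambda(z-y)}$.

For $j<k$, the function $a^{(j)}(F_y)$ is tame by Proposition \ref{prop_a} and \eqref{eq_Dini}. By \eqref{eq_Duhamel} and induction on $j$, so is $F_y^{(j)}$. Thus $Q_{k,y}$ is tame, and in particular it is $o(a^{(k)})$. From \eqref{eq_ak} and \eqref{eq_Dini} we now obtain
\[S_{k,y}/a^{(k)}\to\e^{(d-k)\lambda y}\,\e^{k\lambda y}=\e^{\lb y}.\]
The first claim follows from \eqref{eq_Duhamel}, and the second then follows from \eqref{eq_chain}.
\end{proof}

\subsection{The tails}

We use Karamata's Tauberian theorem in the following form \cite[Section XIII.5, Theorem 5]{Fel}.

\begin{fact}\label{fact_Karamata}
Let $u_n\ge0$, let $\rho>0$ and let $\ell$ be slowly varying at infinity. If $\sum_nu_ns^n\sim(1-s)^{-\rho}\ell(1/(1-s))$ as $s\uparrow1$, then $u_0+\dots+u_n\sim n^\rho\ell(n)/\Gamma(\rho+1)$ as $n\to\infty$.
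\end{fact}

For a power series $G(s)=\sum_nG_ns^n$ with absolutely summable coefficients, write $\tau_n(G)=\sum_{j>n}G_j$. Thus $\tau_n(a)=w_n$ and $\tau_n(F_x)=P(Z_x>n)$.

\begin{proof}[Proof of Theorem \ref{th_tail}]
Suppose that $G_n\ge0$ for $n\ge2$, and that $G^{(k)}\sim\beta a^{(k)}$ for some $\beta>0$. Apply Fact \ref{fact_Karamata} to $s^kG^{(k)}(s)$, using \eqref{eq_ak}. Since $j(j-1)\cdots(j-k+1)\sim j^k$, we get
\[U(t):=\sum_{k\le j\le t}j^kG_j\sim\frac{\beta\,t^{k-d}\ell(t)}{\Gamma(k-d+1)}\quad\text{as }t\to\infty.\]
Integration by parts, together with $\int_n^\infty t^{-d-1}\ell(t)\,\dd t\sim n^{-d}\ell(n)/d$, gives
\begin{equation}\label{eq_tailG}
\tau_n(G)=k\int_n^\infty\frac{U(t)}{t^{k+1}}\,\dd t-\frac{U(n)}{n^k}\sim\Big(\frac kd-1\Big)\frac{U(n)}{n^k}\sim\frac{\beta\,\ell(n)}{d\,\Gamma(k-d)\,n^d}.
\end{equation}
Take $G=a$ with $\beta=1$, and then $G=F_x$ with $\beta=\kappa(x)$. Since $d\,\Gamma(k-d)=1$ when $c=c_0$, the theorem follows.
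\end{proof}

The series $a\circ F_x+\alpha F_x=\sum_{j\ne1}q_j(F_x)^j$ also has non-negative coefficients, so \eqref{eq_tailG} applies to it by Proposition \ref{prop_F}. After subtracting $\alpha\tau_n(F_x)$, we obtain
\begin{equation}\label{eq_tail_aF}
\tau_n(a\circ F_x)\sim\big(\lambda\kappa(x)+\e^{\lb x}\big)w_n.
\end{equation}

\section{Preliminaries for the proof of Theorem \ref{th_density}}\label{sec_prelim}

We want the coefficients of $a'$ and $F_x'$. Equations \eqref{eq_a} and \eqref{eq_Kolmogorov} identify the products $aa'$ and $aF_x'$ with series whose tails we now know. In this section we show that the tails of a product $ah$ determine the asymptotics of the individual coefficients of $h$. We need the lemma of Choquet and Deny \cite{CD}, whose short proof is recalled in Appendix \ref{app_CD}.

\begin{fact}\label{fact_CD}
Let $Y$ be an integer-valued random variable, and let $\eta:\Z\to\R$ be bounded with $\eta(i)=E[\eta(i-Y)]$ for all $i$. Then every $y$ with $P(Y=y)>0$ is a period of $\eta$.
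\end{fact}

\begin{proposition}\label{prop_division}
Let $h(s)=\sum_nh_ns^n$, where $h_n\ge0$, $h(1)<\infty$, and $h_n=0$ for $n\notin\delta\Z$. If $\tau_n(ah)/w_n\to\beta\in\R$, then
\[\frac{h_{\delta n}}{w_{\delta n}}\to\frac{\delta\,(\beta-h(1))}{\lambda}.\]
\end{proposition}

\begin{proof}
If a series $G$ with absolutely summable coefficients vanishes at $r\in[0,1]$, then
\begin{equation}\label{eq_factor}
\frac{G(s)}{s-r}=\sum_{n\ge0}s^n\sum_{i\ge0}r^iG_{n+1+i},
\end{equation}
with $0^0=1$. Set $b_n=\tau_n(ah)$ and $w_0=\tau_0(a)=-q_0$. Taking $r=1$, we see that $W(s)=a(s)/(s-1)$ has coefficients $w_n$ and that $Wh$ has coefficients $b_n$. Hence
\begin{equation}\label{eq_conv}
b_n=\sum_{j=0}^nw_jh_{n-j}\qquad\text{and}\qquad\sum_{j\ge0}w_j=a'(1)=\lambda.
\end{equation}

\emph{Step 1: $h_n=O(w_n)$.} The coefficient $w_0$ may be negative, so we divide once more. Both $W$ and $Wh$ vanish at $\theta<1$. By \eqref{eq_factor}, the coefficients $V_n$ of $W(s)/(s-\theta)$ are all positive, and
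\[V_0h_n\le\sum_{j=0}^nV_jh_{n-j}=\sum_{i\ge0}\theta^ib_{n+1+i}=O(w_n).\]
The last bound holds because $b_n=O(w_n)$ and $(w_n)_{n\ge1}$ is non-increasing.

\emph{Step 2: passage to the limit.} By Theorem \ref{th_tail}, we have $w_{n+i}\sim w_n$ for each fixed $i$, and $w_{n-j}=O(w_n)$ uniformly in $0\le j\le n/2$. Take any sequence of multiples $n$ of $\delta$ tending to infinity. By Step 1 and a diagonal argument, it has a subsequence along which
\[h_{n+i}/w_n\to\eta(i)\quad\text{for every }i\in\Z,\]
where $\eta$ is bounded and vanishes outside $\delta\Z$. It suffices to show that $\lambda\eta(0)=\delta(\beta-h(1))$. With $N=n+i$, split the convolution in \eqref{eq_conv} as
\[\frac{b_N}{w_n}=\sum_{0\le j\le N/2}w_j\,\frac{h_{N-j}}{w_n}+\sum_{0\le j<N/2}h_j\,\frac{w_{N-j}}{w_n}.\]
For fixed $i$, the fractions on the right are uniformly bounded, while $(w_j)$ and $(h_j)$ are absolutely summable. Dominated convergence gives
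\begin{equation}\label{eq_limit}
\sum_{j\ge0}w_j\,\eta(i-j)=\beta-h(1)\quad\text{for every }i\in\Z.
\end{equation}

\emph{Step 3: identification of $\eta$.} We have $q_0=-w_0$ and $q_j=w_{j-1}-w_j$ for $j\ge1$. Subtracting \eqref{eq_limit} at $i+1$ from \eqref{eq_limit} at $i$ therefore gives $\sum_jq_j\eta(i+1-j)=0$, or
\[\eta(i)=\sum_{j\ne1}\frac{q_j}{\alpha}\,\eta\big(i-(j-1)\big).\]
By Fact \ref{fact_CD} and Corollary \ref{cor_support}, $\eta$ has period $\delta$. As it vanishes outside $\delta\Z$, any $\delta$ consecutive values of $\eta$ add up to $\eta(0)$. Summing \eqref{eq_limit} over $i=1,\dots,\delta$ yields $\lambda\eta(0)=\delta(\beta-h(1))$.
\end{proof}

\section{Proof of Theorem \ref{th_density}}\label{sec_density}

The assertion about $n\notin1+\delta\Z$ follows from Lemma \ref{lem_mean}. For the rest, we apply Proposition \ref{prop_division} twice.

First take $h=a'+\alpha$. Then $h_0=0$, $h_n=(n+1)q_{n+1}$ for $n\ge1$, and $h(1)=\lambda+\alpha$. By \eqref{eq_a},
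\[\tau_n(ah)=(2c+\alpha)w_n-2P(L>n),\qquad n\ge1.\]
Hypothesis \eqref{H} and Theorem \ref{th_tail} give $P(L>n)=o(w_n)$. So $\beta=2c+\alpha$ and $\beta-h(1)=\lb=d\lambda$, whence
\begin{equation}\label{eq_final1}
(\delta n+1)\,q_{\delta n+1}\sim\delta d\,w_{\delta n}.
\end{equation}

Next take $h=F_x'$. Then $h_n=(n+1)P(Z_x=n+1)$ and $h(1)=\e^{\lambda x}$. By \eqref{eq_Kolmogorov} we have $ah=a\circ F_x$, so \eqref{eq_tail_aF} gives
\[\beta-h(1)=\lambda\kappa(x)+\e^{\lb x}-\e^{\lambda x}=\lb\kappa(x).\]
Therefore
\begin{equation}\label{eq_final2}
(\delta n+1)\,P(Z_x=\delta n+1)\sim\delta d\,\kappa(x)\,w_{\delta n}.
\end{equation}
Inserting the equivalent of $w_{\delta n}$ from Theorem \ref{th_tail} into \eqref{eq_final1} and \eqref{eq_final2} gives the four formulae of Theorem \ref{th_density}.\qed

\appendix
\section{Appendix}

\subsection{Decomposition at the first branching}\label{app_renewal}

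This argument goes back to McKean \cite{McK}; for the explicit form used here, compare \cite[Section 2]{Cor}. Fix $s\in(0,1)$, and let $u(x)=F_x(s)$ and $\gamma=\sqrt{c^2+2}$. The distance from the initial individual to the barrier is a Brownian motion with drift $-c$ started at $x$. By the standard formulae for this process \cite{BS}, the individual is absorbed before it branches with probability $\e^{(c-\gamma)x}$. Otherwise, its distance $y>0$ to the barrier at the branching time has the defective density
\[p(x,y)=\gamma^{-1}\e^{c(x-y)}\big(\e^{-\gamma|x-y|}-\e^{-\gamma(x+y)}\big).\]
The branching property thus gives
\[u(x)=s\,\e^{(c-\gamma)x}+\int_0^\infty p(x,y)f(u(y))\,\dd y.\]
The operator $\frac12\partial_x^2-c\,\partial_x-1$ annihilates $\e^{(c\pm\gamma)x}$, and hence $p(x,y)$ for $x\ne y$. At $x=y$, the kernel is continuous and $\partial_xp$ jumps by $-2$. Since $f\circ u$ is bounded and continuous, we may split the integral at $y=x$ and differentiate twice. This gives $\frac12u''-cu'-u=-f(u)$ on $(0,\infty)$.

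\subsection{Proof of Fact \ref{fact_CD}}\label{app_CD}

Let $p=P(Y=y)>0$, $\zeta(i)=\eta(i)-\eta(i-y)$ and $M=\sup\zeta$. The non-negative function $M-\zeta$ satisfies the same equation as $\eta$, so $M-\zeta(i-ry)\le p^{-r}(M-\zeta(i))$ for all integers $r\ge0$. Summing over $0\le r<N$, we get
\[NM\le\eta(i)-\eta(i-Ny)+(M-\zeta(i))\sum_{r=0}^{N-1}p^{-r}.\]
Choosing $i$ with $\zeta(i)$ arbitrarily close to $M$ shows that $NM\le2\sup|\eta|$ for every $N$. Hence $\zeta\le0$. The same argument applied to $-\eta$ gives $\zeta\ge0$.\qed

\begin{thebibliography}{99}\small

\bibitem{AB} L.~Addario-Berry and N.~Broutin. Total progeny in killed branching random walk. \emph{Probab. Theory Related Fields} 151 (2011), 265--295.

\bibitem{Aid} E.~A\"id\'ekon. Tail asymptotics for the total progeny of the critical killed branching random walk. \emph{Electron. Commun. Probab.} 15 (2010), 522--533.

\bibitem{AHZ} E.~A\"id\'ekon, Y.~Hu and O.~Zindy. The precise tail behavior of the total progeny of a killed branching random walk. \emph{Ann. Probab.} 41 (2013), 3786--3878.

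\bibitem{Ald} D.~Aldous. Power laws and killed branching random walks. Open problem,\\ \texttt{www.stat.berkeley.edu/\textasciitilde aldous/Research/OP/brw.html}.

\bibitem{AN} K.~B.~Athreya and P.~E.~Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{BBHM} J.~Berestycki, \'E.~Brunet, S.~C.~Harris and P.~Mi{\l}o\'s. Branching Brownian motion with absorption and the all-time minimum of branching Brownian motion with drift. \emph{J. Funct. Anal.} 273 (2017), 2107--2143.

\bibitem{BS} A.~N.~Borodin and P.~Salminen. \emph{Handbook of Brownian Motion: Facts and Formulae}, 2nd edition. Birkh\"auser, 2002.

\bibitem{Cha} B.~Chauvin. Product martingales and stopping lines for branching Brownian motion. \emph{Ann. Probab.} 19 (1991), 1195--1205.

\bibitem{CD} G.~Choquet and J.~Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} 250 (1960), 799--801.

\bibitem{CNW} J.~Chover, P.~Ney and S.~Wainger. Functions of probability measures. \emph{J. Analyse Math.} 26 (1973), 255--302.

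\bibitem{Cor} P.-A.~Corre. Number of particles absorbed in a BBM on the extinction event. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 15 (2018), 167--199.

\bibitem{EO} P.~Embrechts and E.~Omey. Functions of power series. \emph{Yokohama Math. J.} 32 (1984), 77--88.

\bibitem{EFP} P.~Erd\H{o}s, W.~Feller and H.~Pollard. A property of power series with positive coefficients. \emph{Bull. Amer. Math. Soc.} 55 (1949), 201--204.

\bibitem{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley, 1971.

\bibitem{Har} T.~E.~Harris. \emph{The Theory of Branching Processes}. Springer, 1963.

\bibitem{Kes} H.~Kesten. Branching Brownian motion with absorption. \emph{Stochastic Process. Appl.} 7 (1978), 9--47.

\bibitem{Mai} P.~Maillard. The number of absorbed individuals in branching Brownian motion with a barrier. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 428--455. arXiv:1004.1426.

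\bibitem{McK} H.~P.~McKean. Application of Brownian motion to the equation of Kolmogorov--Petrovskii--Piskunov. \emph{Comm. Pure Appl. Math.} 28 (1975), 323--331.

\bibitem{Nev} J.~Neveu. Multiplicative martingales for spatial branching processes. In \emph{Seminar on Stochastic Processes, 1987}, 223--242. Birkh\"auser, 1988.

\bibitem{Pro} C.~Profeta. Total progeny for spectrally negative branching L\'evy processes with absorption. arXiv:2506.04783.

\bibitem{Sag} S.~Sagitov. Tail generating functions for Markov branching processes. arXiv:1410.1497.

\bibitem{YR} T.~Yang and Y.-X.~Ren. Limit theorem for derivative martingale at criticality w.r.t.\ branching Brownian motion. \emph{Statist. Probab. Lett.} 81 (2011), 195--200.

\end{thebibliography}

\end{document}
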